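# A SHORT PROOF OF ING'S PREDICTION ERROR FORMULA FOR AUTOREGRESSIONS SELECTED BY ACCUMULATED PREDICTION ERRORS

Claude

*Autonomous unpublished manuscript*

Ing (2007) found the asymptotic mean-squared prediction error (MSPE) of an autoregressive predictor whose order is chosen by the accumulated prediction error criterion $\mathrm{APE}_{\delta_n}$, when the data come from an AR($\infty$) process. We give a short, self-contained proof of this theorem under its original assumptions, with a slightly stronger conclusion. The criterion is reduced to one moment estimate, which a single argument converts into the MSPE formula. The only nonelementary results quoted are Burkholder's inequality and Wiener's lemma. The same estimates give Ing's results on information criteria and on processes of possibly finite order.

**1. Introduction.** Rissanen's accumulated prediction error (APE) criterion [12] ranks models by how well they would have forecast the data one step at a time. Its early theory concerned consistency and its relation to BIC (e.g., [14]). The forecast made *after* selection was first studied for information criteria: by Shibata [13] for an independent copy of the process, and by Ing and Wei [9, 10] for the future of the observed series. Ing [7] solved the latter problem for APE. Later work has treated integrated processes [8], other compromises between AIC and BIC [3], and dependent noise, either for independent copies [11] or for fixed orders [6]. We know of no second proof of Ing's theorem, and our aim is to supply a simple one.

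Let $x_1,\dots,x_n$ be observations from

$$x_t+\sum_{l\ge1}a_lx_{t-l}=e_t,\tag{1.1}$$

where the $e_t$ are independent with mean $0$ and variance $\sigma^2$. The candidate orders are $1\le k\le K=K_n$. Put $N=n-K$ and $\mathbf x_t(k)=(x_t,\dots,x_{t-k+1})'$. Let $\hat{\mathbf a}_i(k)$ minimize $\sum_{t=K}^{i-1}(x_{t+1}+\mathbf x_t(k)'\mathbf c)^2$ over $\mathbf c\in\mathbb R^k$, denote the minimum by $\mathrm{RSS}_i(k)$, and set $\hat x_{i+1}(k)=-\mathbf x_i(k)'\hat{\mathbf a}_i(k)$. For an integer $m=n\delta_n\in[1,n-1]$, the order $\hat k_{n,\delta_n}$ minimizes

$$\mathrm{APE}_{\delta_n}(k)=\sum_{i=m}^{n-1}(x_{i+1}-\hat x_{i+1}(k))^2.\tag{1.2}$$

The MSPE of an order $\hat k=\hat k(x_1,\dots,x_n)$ is $q_n(\hat k)=E(x_{n+1}-\hat x_{n+1}(\hat k))^2$. The main theorem of [7], its Theorem 1, gives a deterministic asymptotic equivalent of $q_n(\hat k_{n,\delta_n})-\sigma^2$.

The proof in [7] bounds $P(\hat k_{n,\delta_n}=k)$ by twelve terms. It then makes three passes through these bounds, for the penalized risk, the approximation error and the estimation error. It also relies on two theorems of [9], adapts several lemmas of [10], and refers elsewhere for the proofs of its Lemma B.3 and Corollary B.3.

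Three changes shorten the argument. First, we attach to each order one weight $w(k)$, which controls both the noise in the criterion and the change in the forecast. A single split of the orders into two classes then replaces the three passes (Proposition 2). Second, we keep the sequential prediction errors together in the recursion for $\mathrm{RSS}_i(k)$, so that the criterion has one remainder (Lemma B.2). Third, after the regressors are orthonormalized, one short independence lemma (Lemma A.3) yields the fixed-order MSPE, the increments of the forecast in $k$, and the concentration of the fitted sum of squares. No result of [7], [9] or [10] is assumed.

Several ingredients are known. Comparing the selected forecast with the forecast at a deterministic order is the strategy of [7, 10], and summing Markov bounds over orders goes back to [13]. The recursion for $\mathrm{RSS}_i(k)$ is classical [1]; Wei [14] used it for APE, and it is algebraically equivalent to the decomposition in [7]. Inequality (A.4) is of the type proved in [4, 15]. The covering argument in Lemma A.2 follows [5, 9], and the device of discarding a final block of observations to gain independence is from [9, 10].

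Section 2 states the assumptions and two propositions, and Section 3 states the main theorem. Its whole proof is in Appendices A and B. Sections 4 and 5, with Appendices C and D, give further consequences and are not needed for it.

**2. Preliminary results.** We use the assumptions of [7].

(K.1) $\{x_t\}$ is a linear process obeying (1.1), $A(z)=1+\sum_{l\ge1} a_lz^l$ has no zero in $|z|\le1$, and $\sum l^{1/2}|a_l|<\infty$.

(K.2) For some $\alpha,\delta_0^*,C_0>0$, the distribution function $F_t$ of each $e_t$ satisfies $|F_t(x)-F_t(y)|\le C_0|x-y|^\alpha$ whenever $|x-y|<\delta_0^*$.

(K.3) $\sup_tE|e_t|^q<\infty$ for every $q\ge1$.

(K.4) $K^{2+\delta_1^*}/n$ is bounded away from $0$ and $\infty$, for some $\delta_1^*>0$.

(K.5) Infinitely many $a_l$ are nonzero.

Let $e_{t+1,k}=x_{t+1}+\mathbf x_t(k)'\mathbf a(k)$ be the error of the best linear predictor of order $k$. Put

$$\mathcal S_t(k)=e_{t+1}-e_{t+1,k},\qquad \rho_k=E\mathcal S_t(k)^2.$$

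In [7], $\rho_k$ is written $\|\mathbf a-\mathbf a(k)\|_R^2$. The approximation and estimation errors of the final forecast are $\mathcal S(k)=\mathcal S_n(k)$ and $\mathbf f(k)=\mathbf x_n(k)'(\mathbf a(k)-\hat{\mathbf a}_n(k))$. Since $e_{n+1}$ is independent of the past,

$$q_n(\hat k)=\sigma^2+EZ(\hat k)^2,\qquad Z(k)=\mathcal S(k)+\mathbf f(k).\tag{2.1}$$

An order $\hat k$ is *asymptotically efficient* if

$$\limsup_{n\to\infty}\frac{q_n(\hat k)-\sigma^2}{\min_{k\le K}q_n(k)-\sigma^2}\le1.\tag{2.2}$$

Given a penalty $D_n$ with $\liminf D_n>1$, write $\lambda=D_n-1$ and

$$L_{n,D_n}(k)=\frac{\lambda k\sigma^2}{N}+\rho_k,\qquad L_n(k)=\frac{k\sigma^2}N+\rho_k.$$

Let $\kappa=k^*_{n,D_n}$ and $k_n^*$ minimize these two functions over $1\le k\le K$. The gap and the weight of an order are

$$g(k)=N\{L_{n,D_n}(k)-L_{n,D_n}(\kappa)\},\qquad w(k)=\kappa+\lambda|k-\kappa|+g(k).\tag{2.3}$$

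The last assumption says that the minimum at $\kappa$ is well separated.

(K.6) For each $\xi>0$ there are $\theta\in[0,1)$ and $M,c>0$ such that, for large $n$,

$$g(k)\ge c\,\kappa^{-\xi}\lambda|k-\kappa|\quad\text{whenever }|k-\kappa|\ge M\kappa^\theta.\tag{2.4}$$

It is used together with condition (3.6) of [7], namely

$$\lambda\kappa^{\theta(1+\eta)}=o(\kappa)\quad\text{for some }\eta>0.\tag{2.5}$$

We write $|\cdot|$ for the Euclidean or operator norm and $\|X\|_q=(E|X|^q)^{1/q}$. The notation $X=O_L(b)$ means that, for every $q\ge2$, $\|X\|_q\le C_qb$ for all $n\ge n_q$. Here $C_q$ and $n_q$ do not depend on any order or time index.

PROPOSITION 1. *Assume* (K.1)–(K.4). *Uniformly in $1\le k,l\le K$:*

(i) $q_n(k)-\sigma^2=(1+o(1))L_n(k)$ *and* $Z(k)^2=O_L(L_n(k))$;

(ii) $N(\mathcal S(k)-\mathcal S(l))^2+N(\mathbf f(k)-\mathbf f(l))^2=O_L(N|\rho_k-\rho_l|+|k-l|+lK^2/n)$.

The first assertion is Theorem 3 of [9]. The next proposition applies to any selection rule.

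PROPOSITION 2. *Assume* (K.1)–(K.4), *and let* (2.4) *and* (2.5) *hold for one choice of $\xi,\theta,M,c$. Let $\hat k$ be a data-dependent order. Suppose that there are $\epsilon\in(0,1/2)$ and random variables $\Delta(1),\dots,\Delta(K)$ with*

$$\Delta(\hat k)\le0,\qquad \Delta(k)=g(k)+O_L(\kappa^{-\xi}w(k)^{1-2\epsilon}).\tag{2.6}$$

*Then*

$$E(\mathcal S(\hat k)-\mathcal S(\kappa))^2+E(\mathbf f(\hat k)-\mathbf f(\kappa))^2=o(\kappa/n)\tag{2.7}$$

*and*

$$\lim_{n\to\infty}\frac{q_n(\hat k)-\sigma^2}{L_n(\kappa)}=1.\tag{2.8}$$

REMARK 1. Besides the MSPE formula, Theorem 1 of [7] asserts that both expectations in (2.7) are $o(L_{n,D_n}(\kappa)/\lambda)$. This follows from (2.7), because $L_{n,D_n}(\kappa)/\lambda\ge\kappa\sigma^2/N$.

**3. The MSPE after selection by $\mathrm{APE}_{\delta_n}$.** In this section the penalty is given by

$$\lambda=D_n-1=\frac{N\log\delta_n^{-1}}{n(1-\delta_n)}.\tag{3.1}$$

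By Remark 1, the following statement contains all of Theorem 1 of [7].

THEOREM 1. *Assume* (K.1)–(K.6), $\limsup\delta_n<1$, *and*

$$\liminf_{n\to\infty}n^{\theta_3}\delta_n>0\quad\text{for some }0<\theta_3<\delta_1^*/(2+\delta_1^*).\tag{3.2}$$

*Suppose that* (2.5) *holds for an exponent $\theta$ that* (K.6) *provides for some*

$$0<\xi<\min\{1/2,\xi_0\},\qquad \xi_0=(2+\delta_1^*)(1-\theta_3)/2-1.\tag{3.3}$$

*Then $\hat k_{n,\delta_n}$ satisfies* (2.7) *and* (2.8).

The same proof covers $\delta_n\to1$, which is Theorem 2 of [7].

THEOREM 2. *Assume* (K.1)–(K.6), $\delta_n\to1$, *and $(1-\delta_n)^{-1}=O(\kappa^{\xi_2})$ for some $0<\xi_2<1/2$. Suppose that either* (i) *$\kappa=o(n^s)$ for every $s>0$, or* (ii) *$\xi_2<\delta_1^*/2$. Then $\hat k_{n,\delta_n}$ satisfies* (2.7) *and* (2.8) *and is asymptotically efficient.*

**4. The MSPE after selection by $\mathrm{IC}_{P_n}$.** Let $\hat k_{n,P_n}$ minimize

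$$\mathrm{IC}_{P_n}(k)=\log(\mathrm{RSS}_n(k)/N)+P_nk/n,$$

where $\liminf P_n>1$, and take $D_n=P_n$.

THEOREM 3. *Assume* (K.1)–(K.6). *Suppose that* (2.5) *holds for an exponent $\theta$ that* (K.6) *provides for some $0<\xi<\min\{1/2,\delta_1^*/2\}$. Then $\hat k_{n,P_n}$ satisfies* (2.7) *and* (2.8). *For AIC $(P_n=2)$, condition* (2.5) *is automatic and the selected order is asymptotically efficient.*

REMARK 2. Theorem 3 of [7] also imposes a polynomial growth condition on $P_n$ and two further upper bounds on $\xi$. These are not needed. The assertion about AIC is due to Ing and Wei [10].

**5. Efficient prediction when the order may be finite.** Say that (1.1) has *finite order* $p_0\ge1$ if $a_{p_0}\ne0$ and $a_l=0$ for $l>p_0$. Ing's two-stage rule is defined as follows. Fix $0<\iota<1$ and treat $n_1=n^\iota$ as an integer. Compute $\hat k_{n_1,P_{n_1}}$ from the first $n_1$ observations. Let $\tilde k=\hat k_{n,P_n}$ if these two orders agree, and $\tilde k=\hat k_{n,2}$ otherwise.

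THEOREM 4. *Assume* (K.1)–(K.4).

(a) *Let the order be finite. Take $\hat k=\hat k_{n,\delta_n}$ with $\delta_n\to0$ and* (3.2), *or $\hat k=\hat k_{n,P_n}$ with $P_n\to\infty$ and $P_n=O(n^s)$ for some $0<s<1$. Then $P(\hat k=p_0)\to1$,* (2.7) *holds, and $\hat k$ is asymptotically efficient.*

(b) *Let $P_n\to\infty$, $P_n=O(n^{\iota_1})$ with $0<\iota_1<(1+\delta_1^*)/(2+\delta_1^*)$, and $P_n=O(P_{n_1}^{\nu_1})$ for some $\nu_1>0$. Then $\tilde k$ is asymptotically efficient if the order is finite. It is also asymptotically efficient if* (K.6) *holds for $D_n=2$ and the following holds for $D_n=P_n$: for each $\xi>0$ there are $\theta\in[0,1)$ and $M,c>0$ such that, with $J_n=\{k\le K_n:|k-\kappa|<M\kappa^\theta\}$ and $n$ large,*

$$g(k)\ge c\,\kappa^{-\xi}NL_{n,P_n}(\kappa)\ \text{ for }k\notin J_n,\qquad J_n\cap J_{n_1}=\varnothing.\tag{5.1}$$

REMARK 3. These are Theorems 4 and 6 of [7]. Theorem 5 of that paper is deduced there from the preceding results by deterministic calculations, which we do not repeat.

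## APPENDIX A: PROOFS OF PROPOSITIONS 1 AND 2

After rescaling, $\sigma^2=1$. We write $a\lesssim b$ if $a\le Cb$ for large $n$, uniformly in all indices, and we put $\mathcal F_t=\sigma(e_s:s\le t)$. By the Minkowski and Hölder inequalities, $O_L$ bounds may be summed and multiplied. A vector or matrix with $j$ entries, each $O_L(b)$, is $O_L(b\sqrt j)$.

Burkholder's inequality [2], combined with Minkowski's, states that martingale differences $\zeta_t$ satisfy

$$\Big\|\sum\zeta_t\Big\|_q^2\le C_q\sum\|\zeta_t\|_q^2,\qquad q\ge2.\tag{A.1}$$

In particular, every linear form $y$ in the $e_t$ is $O_L(\|y\|_2)$.

Wiener's lemma [16] states that if an absolutely summable power series has no zero in $|z|\le1$, then its reciprocal is absolutely summable. Thus $x_t=\sum_{l\ge0} b_le_{t-l}$, where $1/A(z)=\sum b_lz^l$ and $\sum|b_l|<\infty$. By (K.1), $\sum la_l^2<\infty$. Integrating $|(1/A)'|^2\le C|A'|^2$ over the unit disk gives $\sum lb_l^2<\infty$ as well.

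The spectral density of $\{x_t\}$ is bounded away from $0$ and $\infty$. Hence so are the eigenvalues of $R(k)=E\mathbf x_t(k)\mathbf x_t(k)'$. For the same reason, with $|\cdot|_1$ the $\ell^1$ norm,

$$|\mathbf a-\mathbf a(k)|^2\lesssim\rho_k\lesssim\sum_{l>k}a_l^2\lesssim\frac1k,\qquad |\mathbf a(k)|_1\le|\mathbf a|_1+\sqrt k\,|\mathbf a-\mathbf a(k)|\lesssim1.\tag{A.2}$$

By Pythagoras' theorem, $Ee_{t+1,k}^2=1+\rho_k$ and $E(\mathcal S_t(k)-\mathcal S_t(l))^2=|\rho_k-\rho_l|$.

Let $u_t(k)=\Gamma_k\mathbf x_t(k)$ be the Gram–Schmidt orthonormalization of $x_t,\dots,x_{t-k+1}$ in $L^2$. Then $|\Gamma_k|+|\Gamma_k^{-1}|\lesssim1$, and $u_t(k)$ consists of the first $k$ entries of $u_t(K)$. Suppressing $k$, put

$$V_i=\sum_{t=K}^{i-1}u_tu_t',\qquad W_i=\sum_{t=K}^{i-1}u_te_{t+1},\qquad T_i=\sum_{t=K}^{i-1}u_te_{t+1,k},\qquad \beta_i=V_i^{-1}T_i,$$

where empty sums are zero. The normal equations give

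$$x_{i+1}-\hat x_{i+1}(k)=e_{i+1}-\mathcal S_i(k)-u_i'\beta_i,\qquad \mathbf f(k)=u_n'\beta_n.\tag{A.3}$$

Assumptions (K.1)–(K.4) are in force in all lemmas.

LEMMA A.1. *For sums over any $\ell$ consecutive values of $t$, and real weights $\gamma=(\gamma_t)$:*

(a) $\sum u_tu_t'=\ell I+O_L(K\sqrt\ell)$;

(b) *each entry of $\sum u_te_{t+1}$ is $O_L(\sqrt\ell)$, and* $\sum u_t\mathcal S_t(k)=O_L(\sqrt{\ell k\rho_k})$;

(c) $\sum\gamma_t(|u_t|^2-k)=O_L(k|\gamma|)$;

(d) $\sum(e_{t+1,k}^2-e_{t+1,l}^2)=\ell(\rho_k-\rho_l)+O_L(\sqrt{\ell|\rho_k-\rho_l|})$.

PROOF. A centered quadratic form in the $e_t$, with matrix $(B_{rs})$, is the sum over $r$ of the martingale differences

$$B_{rr}(e_r^2-1)+e_r\sum_{s<r}(B_{rs}+B_{sr})e_s.$$

By two applications of (A.1), it is $O_L((\sum B_{rs}^2)^{1/2})$. Consequently, if $y_t=\sum c_je_{t-j}$ and $z_t=\sum d_je_{t-j}$, then

$$\sum\gamma_t(y_tz_t-Ey_tz_t)=O_L(|\gamma|\,\|y_0\|_2\,|d|_1).\tag{A.4}$$

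Indeed, for $z_t=e_{t-j}$ one has $\sum B_{rs}^2=|\gamma|^2|c|^2$, and Minkowski's inequality gives the general case.

The first part of (b) is (A.1). For (a) and the second part of (b), apply (A.4) to the entries of $\mathbf x_t(k)\mathbf x_t(k)'$ and of the centered vector $\mathbf x_t(k)\mathcal S_t(k)$, and transform by $\Gamma_k$. For (c), apply it to the $k$ products in the inner product $|u_t|^2=(R(k)^{-1}\mathbf x_t(k))'\mathbf x_t(k)$. For (d), take $y_t=e_{t+1,k}-e_{t+1,l}$ and $z_t=e_{t+1,k}+e_{t+1,l}$; here $|d|_1\lesssim1$ by (A.2). □

LEMMA A.2. *Fix $\nu>0$. For $K^2n^\nu\le i\le n$, we have $iV_i^{-1}=I+O_L(K/\sqrt i)$ and*

$$\beta_i=W_i/i+O_L\big(\sqrt{k/i}\,(K/\sqrt i+\sqrt{\rho_k})\big)=O_L(\sqrt{k/i}).\tag{A.5}$$

PROOF. We first obtain a crude bound for the least eigenvalue $\mu$ of $\sum_{t=K}^{i-1}\mathbf x_t(K)\mathbf x_t(K)'$. For a unit vector $v$, write $v'\mathbf x_t(K)=\sum_{j\ge0}c_je_{t-j}$. Convolving $c$ with the coefficients of $A$ recovers $v$, so $1\le(1+|\mathbf a|_1)(\sum_{j<K}c_j^2)^{1/2}$. Thus $|c_j|\gtrsim K^{-1/2}$ for some $j<K$. Conditioning on all noise variables except $e_{t-j}$ and using (K.2), we get, for large $n$ and $0<s\le1/n$,

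$$P(|v'\mathbf x_t(K)|\le2s\mid\mathcal F_{t-K})\le(C\sqrt Ks)^\alpha\le s^{\alpha/2}.$$

Take an $s^2$-net of the unit sphere with at most $(3/s^2)^K\le s^{-3K}$ points. If $\mu\le s^2$ and $\max_{K\le t<i}|\mathbf x_t(K)|\le1/s$, then some point $v$ of the net has $|v'\mathbf x_t(K)|\le2s$ for all $K\le t<i$. Condition successively at $t=K,2K,\dots,\ell K$, where $\ell=\lfloor(i-1)/K\rfloor$, and apply Markov's inequality to the maximum. This gives

$$P(\mu\le s^2)\le s^{\alpha\ell/2-3K}+C_qn(\sqrt Ks)^q\le s^{\alpha\ell/2-3K}+C_qs^{q/2-1}.$$

Since $\ell/K\gtrsim n^\nu$ and $q$ is arbitrary, integration of this tail shows that $\mu^{-1}=O_L(n^2)$. Hence $V_i^{-1}=O_L(n^2)$ for all $k\le K$.

By Lemma A.1(a), the event $|V_i-iI|>i/2$ has probability $O(n^{-q})$ for every $q$. Off this event, $|V_i^{-1}|\le2/i$. The Cauchy–Schwarz inequality therefore gives $V_i^{-1}=O_L(1/i)$, so that $iV_i^{-1}-I=V_i^{-1}(iI-V_i)=O_L(K/\sqrt i)$. Finally, (A.5) follows from Lemma A.1(b). □

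LEMMA A.3. *Put $u_t^-=E(u_t\mid\mathcal F_{t-2K})$ and $u_t^+=u_t-u_t^-$. Then $u_t^-=O_L(\tau_n)$ with $\tau_n\to0$. If $v=O_L(b)$ is an $\mathcal F_{t-2K}$-measurable vector, then $u_t'v=O_L(b)$.*

PROOF. Each entry of $E(\mathbf x_t(k)\mid\mathcal F_{t-2K})$ has variance at most $\sum_{l>K}b_l^2$. So we may take $\tau_n^2=\sum_{l>K}lb_l^2$. The vector $u_t^+$ is independent of $\mathcal F_{t-2K}$ and has covariance at most $I$. Given $\mathcal F_{t-2K}$, the variable $v'u_t^+$ is thus a linear form of variance at most $|v|^2$. Apply (A.1) conditionally, and add $v'u_t^-=O_L(b\tau_n)$. □

PROOF OF PROPOSITION 1. Let $p=n-2K$. By (K.4), Lemma A.2 applies at $i=p$ and $i=n$. By Lemma A.1(a), (b) and (A.5),

$$V_n(\beta_n-\beta_p)=(T_n-T_p)-(V_n-V_p)\beta_p=O_L\big(\sqrt{kK}+K^{3/2}\sqrt{k/n}\big)=O_L(K).$$

Hence $u_n'(\beta_n-\beta_p)=O_L(\sqrt k\,K/n)$. Lemma A.3, applied to $v=\beta_p-W_p/p$, now gives

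$$\mathbf f(k)=u_n(k)'W_p(k)/p+O_L\big(\sqrt{k/n}\,(K/\sqrt n+\sqrt{\rho_k})\big).\tag{A.6}$$

For (ii), let $k\ne l$. The leading terms of (A.6) at $k$ and $l$ differ in only $|k-l|$ coordinates. By Lemmas A.1(b) and A.3, their difference is $O_L(\sqrt{|k-l|/n})$. Since $k\rho_k\lesssim1$, the squared remainders multiplied by $N$ are

$$O_L((k+l)K^2/n+1)=O_L(|k-l|+lK^2/n).$$

Finally, $\mathcal S(k)-\mathcal S(l)$ is a linear form of variance $|\rho_k-\rho_l|$. This proves (ii).

The same bounds give $Z(k)^2=O_L(L_n(k))$. Put $\phi=(u_n^+)'W_p/p$. By (A.6) and Lemma A.3, $E(\mathbf f(k)-\phi)^2=o(L_n(k))$ uniformly in $k$. The centered vectors $u_n^+$ and $W_p$ are independent, and $EW_pW_p'=(p-K)I$. Therefore

$$E\phi^2=(p-K)p^{-2}(k-E|u_n^-|^2)=(1+o(1))k/N.$$

Moreover, $E\phi e_t=0$ for every $t$. For $t\le p$ this holds because $u_n^+$ is independent of $(W_p,e_t)$, and for $t>p$ because $W_p$ is independent of $(u_n^+,e_t)$. Thus $E(\phi+\mathcal S(k))^2=E\phi^2+\rho_k$, and (i) follows from (2.1). □

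We shall repeatedly use the following consequences of (2.3):

$$k\lesssim w(k),\qquad N|\rho_k-\rho_\kappa|\le d(k),\quad\text{where } d(k)=w(k)-\kappa=\lambda|k-\kappa|+g(k).\tag{A.7}$$

PROOF OF PROPOSITION 2. Condition (2.5) forces $\kappa\to\infty$. Decreasing $\epsilon$, we may assume $\epsilon\le\delta_1^*$, so that $K^2/n\lesssim\kappa^{-\epsilon}$. Let

$$X_k=N(\mathcal S(k)-\mathcal S(\kappa))^2+N(\mathbf f(k)-\mathbf f(\kappa))^2.$$

By Proposition 1(ii), $X_k=O_L(d(k)+\kappa^{1-\epsilon})=O_L(w(k))$. We must show that $EX_{\hat k}=o(\kappa)$. Put

$$\mathcal B=\{k:g(k)\le\kappa^{-\xi}w(k)^{1-\epsilon}\}.$$

*Orders outside $\mathcal B$ are rarely selected.* If $\hat k=k$, then $|\Delta(k)-g(k)|\ge g(k)$. For $k\notin\mathcal B$, (2.6) and Markov's inequality give $P(\hat k=k)\lesssim w(k)^{-6}$. Hence

$$EX_{\hat k}1_{\{\hat k\notin\mathcal B\}}\le\sum_{k\notin\mathcal B}\|X_k\|_2\,P(\hat k=k)^{1/2}\lesssim\sum_kw(k)^{-2}\lesssim1=o(\kappa).$$

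*Orders in $\mathcal B$ give nearly the same forecast.* For $k\in\mathcal B$, (2.4) yields

$$d(k)\lesssim\kappa^\xi g(k)+\lambda\kappa^\theta\le w(k)^{1-\epsilon}+\lambda\kappa^\theta.$$

Since $w(k)=\kappa+d(k)$, $\kappa\to\infty$ and $\lambda\kappa^\theta=o(\kappa)$, this implies $w(k)\lesssim\kappa$. Hence

$$d(k)\lesssim\bar d:=\max\{\kappa^{1-\epsilon},\lambda\kappa^\theta\}.$$

Thus $\mathcal B$ has $O(\bar d/\lambda)$ elements, and $X_k=O_L(\bar d)$ for each of them. For a sufficiently large fixed $q$, (2.5) gives

$$E\max_{k\in\mathcal B}X_k\le\Big(\sum_{k\in\mathcal B}EX_k^q\Big)^{1/q}\lesssim(\bar d/\lambda)^{1/q}\,\bar d\lesssim\kappa^{(1-\epsilon)(1+1/q)}+\lambda\kappa^{\theta(1+1/q)}=o(\kappa).$$

This proves (2.7). It follows that $E(Z(\hat k)-Z(\kappa))^2=o(L_n(\kappa))$, so (2.1) and Proposition 1(i) give (2.8). □

## APPENDIX B: PROOFS OF THEOREMS 1 AND 2

It remains to verify (2.6) for $\mathrm{APE}_{\delta_n}$. Fix $\nu>0$ in the next two lemmas.

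LEMMA B.1. *For $K^2n^\nu\le i\le n$,*

$$\mathrm{RSS}_i(k)=\sum_{t=K}^{i-1}e_{t+1,k}^2-k+O_L(\sqrt k+kK/\sqrt i).$$

PROOF. We have $\mathrm{RSS}_i(k)=\sum e_{t+1,k}^2-T_i'\beta_i$. By Lemma A.1(b), (A.5) and $k\rho_k\lesssim1$,

$$T_i'\beta_i=|W_i|^2/i+O_L(\sqrt k+kK/\sqrt i).$$

Expanding the square,

$$|W_i|^2=\sum_{t=K}^{i-1}|u_t|^2+\sum_{t=K}^{i-1}\{|u_t|^2(e_{t+1}^2-1)+2u_t'W_te_{t+1}\}.$$

The first sum is $(i-K)k+O_L(k\sqrt i)$ by Lemma A.1(c). In the second, $|u_t|^2=O_L(k)$, and Lemmas A.3 and A.1(b) give

$$u_t'W_t=u_t'W_{t-2K}+u_t'(W_t-W_{t-2K})=O_L(\sqrt{ik}+k\sqrt K)=O_L(\sqrt{ik}).$$

By (A.1), the second sum is $O_L(i\sqrt k)$. Divide by $i$. □

LEMMA B.2. *If $m\ge K^2n^\nu$, then*

$$\mathrm{APE}_{\delta_n}(k)=\sum_{i=m}^{n-1}e_{i+1,k}^2+k\log\delta_n^{-1}+O_L(\sqrt k+kK/\sqrt m+k\rho_k\log n).$$

PROOF. Put $r_i=x_{i+1}-\hat x_{i+1}(k)$ and $h_i=u_i'V_{i+1}^{-1}u_i$. Expanding around the least squares fit at stage $i$ gives

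$$\mathrm{RSS}_{i+1}-\mathrm{RSS}_i=\min_v\{v'V_iv+(r_i-u_i'v)^2\}=(1-h_i)r_i^2.$$

With sums over $m\le i<n$, it follows that

$$\mathrm{APE}_{\delta_n}(k)=\mathrm{RSS}_n(k)-\mathrm{RSS}_m(k)+\sum h_ir_i^2.$$

Lemma B.1 handles the first two terms. By (A.3), $r_i=e_{i+1}-z_i$, where $z_i=\mathcal S_i(k)+u_i'\beta_i$. Both $z_i$ and $h_i$ are $\mathcal F_i$-measurable, and Lemma A.2 gives

$$z_i=O_L(\sqrt{\rho_k}+k/\sqrt i),\qquad h_i=|u_i|^2/i+O_L(kKi^{-3/2})=O_L(k/i).$$

Now

$$\sum h_ir_i^2=\sum h_i+\sum h_iz_i^2+\sum h_i(e_{i+1}^2-1-2z_ie_{i+1}).$$

The first sum is $k\log(n/m)+O_L(kK/\sqrt m)$, by Lemma A.1(c) with $\gamma_i=1/i$. The second is $O_L(k\rho_k\log n+k^3/m)$, and $k^3/m\le kK/\sqrt m$. The third is $O_L(k/\sqrt m)$ by (A.1). □

PROOF OF THEOREMS 1 AND 2. Since $g(k)$ is measured from the minimum of $L_{n,D_n}$, (A.2) gives, for any penalty,

$$\rho_k\le L_{n,D_n}(K)+g(k)/N\lesssim1/K+(\lambda K+w(k))/n.\tag{B.1}$$

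For the penalty (3.1), $N/n\le\lambda\le1+\log n$. Hence $w(k)\lesssim n$, and (B.1) and (A.7) give

$$k\rho_k\log n\lesssim\sqrt k+w(k)K(\log n)^2/n\lesssim\sqrt{w(k)}+w(k)K/\sqrt m.$$

Define

$$\Delta(k)=\frac N{n-m}\{\mathrm{APE}_{\delta_n}(k)-\mathrm{APE}_{\delta_n}(\kappa)\},$$

so that $\Delta(\hat k_{n,\delta_n})\le0$. Apply Lemma B.2 at $k$ and at $\kappa$, noting that $w(\kappa)\le w(k)$. Together with Lemma A.1(d) and (A.7), this shows that, if $m\ge K^2n^\nu$,

$$\Delta(k)=g(k)+O_L\Big(\frac{\sqrt{w(k)}+w(k)K/\sqrt m}{1-\delta_n}\Big).\tag{B.2}$$

Suppose that, for some $0<\nu<1/2$,

$$\frac{\kappa^\xi}{1-\delta_n}\lesssim\kappa^{1/2-\nu},\qquad\frac{\kappa^\xi}{1-\delta_n}\,\frac K{\sqrt m}\lesssim n^{-\nu}.\tag{B.3}$$

Then $m\ge K^2n^\nu$ for large $n$. Since $\kappa\le w(k)\lesssim n$, the remainder in (B.2) is $O_L(\kappa^{-\xi}w(k)^{1-\nu})$. This is (2.6) with $\epsilon=\nu/2$.

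Under the assumptions of Theorem 1, $1-\delta_n\gtrsim1$, while (3.2) and (K.4) give $K/\sqrt m\lesssim K^{-\xi_0}$. As $\kappa\le K$, (3.3) implies (B.3). Proposition 2 now proves Theorem 1.

Under the assumptions of Theorem 2, $\lambda\to1$ and $K/\sqrt m\lesssim K^{-\delta_1^*/2}$. Choose $\xi>0$ with $\xi+\xi_2<1/2$ and, in case (ii), with $\xi+\xi_2<\delta_1^*/2$ as well. Then (B.3) holds. By (B.1), $\rho_\kappa\to0$, whereas every $\rho_k$ is positive by (K.5) and (A.2). Thus $\kappa\to\infty$, and (2.5) holds for small $\eta$. Proposition 2 gives (2.7) and (2.8). Finally, $L_{n,D_n}(k)/L_n(k)\to1$ uniformly in $k$, so $L_n(\kappa)/L_n(k_n^*)\to1$. Efficiency follows from Proposition 1(i). □

## APPENDIX C: PROOF OF THEOREM 3

Put

$$\Delta(k)=\mathrm{RSS}_n(k)-\mathrm{RSS}_n(\kappa)+P_n(k-\kappa)\mathrm{RSS}_n(k)/n.$$

The inequality $\log y\ge1-1/y$ shows that $\Delta(\hat k_{n,P_n})\le0$. By Lemma B.1 and (A.4), $\mathrm{RSS}_n(k)/n=1+O_L(\rho_k+n^{-1/2})$. Since $P_n\lesssim\lambda$, Lemmas B.1 and A.1(d) give

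$$\Delta(k)=g(k)+O_L\big(\sqrt{w(k)}+w(k)K/\sqrt n+\lambda|k-\kappa|\rho_k\big).\tag{C.1}$$

So far only (K.1)–(K.4) and $\liminf P_n>1$ have been used.

Under (2.5), $\lambda\lesssim K$, so $w(k)\lesssim n$. By (B.1), the last term in (C.1) is $O(w(k)(1/K+K^2/n))$. Since $\xi<\min\{1/2,\delta_1^*/2\}$, the whole remainder multiplied by $\kappa^\xi$ is

$$O_L\big(w(k)^{1/2+\xi}+w(k)(K^{\xi-\delta_1^*/2}+K^{\xi-1})\big)=O_L(w(k)^{1-2\epsilon})$$

for some $\epsilon>0$. Proposition 2 applies. For AIC, $\kappa=k_n^*\to\infty$ as in the proof of Theorem 2, which gives (2.5) and efficiency. □

## APPENDIX D: PROOF OF THEOREM 4

(a) For large $n$, $\kappa=k_n^*=p_0$. Also, $g(k)=\lambda(k-p_0)$ for $k>p_0$, and $g(k)$ is of exact order $n$ for $k<p_0$. Thus $g(k)\gtrsim w(k)\ge\lambda|k-p_0|$ for $k\ne p_0$.

The remainders in (B.2) and (C.1) are $O_L(w(k)^{1-\epsilon})$ for some $\epsilon>0$. Indeed, $w(k)\lesssim n^2$, and the last term of (C.1) vanishes unless $k<p_0$, when it is $O(n^s)=O(w(k)^s)$. Markov's inequality gives $P(\hat k=k)\lesssim w(k)^{-q}$ for $k\ne p_0$ and every $q$. With $X_k=O_L(w(k))$ as in the proof of Proposition 2,

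$$P(\hat k\ne p_0)+EX_{\hat k}^2\lesssim\sum_{k\ne p_0}w(k)^{-2}\lesssim\lambda^{-2}.\tag{D.1}$$

Since $\lambda\to\infty$, this and Proposition 1(i) prove (a).

(b) Let $\mathcal E=\{\hat k_{n,P_n}=\hat k_{n_1,P_{n_1}}\}$. Suppose first that the order is finite. The proof of (D.1) also applies to AIC, with $\lambda=1$, and gives $\|NZ(\hat k_{n,2})^2\|_2\lesssim1$. By (a),

$$NEZ(\tilde k)^2\le NEZ(\hat k_{n,P_n})^2+CP(\mathcal E^c)^{1/2}=p_0+o(1),$$

which is efficiency.

Now assume (5.1). It forces (K.5), because otherwise $\kappa$ is eventually constant. AIC is therefore efficient by Theorem 3, and it suffices to prove that $EZ(\hat k_{n,P_n})^21_{\mathcal E}=o(L_n(k_n^*))$.

Put $H_n(k)=NL_{n,P_n}(k)$. Then $P_nk+w(k)\lesssim H_n(k)\lesssim n$ and $\lambda|k-\kappa|\rho_k\le(\lambda K/N)H_n(k)$. By the bound on $\iota_1$, the remainder in (C.1) is $O_L(H_n(k)^{1-2\epsilon})$ for some $\epsilon>0$. Take $\xi=\epsilon$ in (5.1), and let

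$$G_n=\{k\le K_n:k\notin J_n\text{ or }H_n(k)\ge2H_n(\kappa)\}.$$

For $k\in G_n$ we have $g(k)\gtrsim\kappa^{-\epsilon}H_n(k)\gtrsim H_n(k)^{1-\epsilon}$. Hence $P(\hat k_{n,P_n}=k)\lesssim H_n(k)^{-q}$ for every $q$. The same holds at sample size $n_1$.

If $k\notin G_n$ and $k\le K_{n_1}$, then $k\in G_{n_1}$ by (5.1), and $H_n(k)\le2H_n(k_n^*)\le2P_nNL_n(k_n^*)$. Since $NZ(k)^2=O_L(H_n(k))$, the Cauchy–Schwarz inequality gives, for every $q$,

$$NEZ(\hat k_{n,P_n})^21_{\mathcal E}\lesssim\sum_{k}(P_nk)^{-2}+P_nNL_n(k_n^*)\sum_{k}(P_{n_1}k)^{-q}.$$

For $q>\max\{1,\nu_1\}$ the right-hand side is $o(NL_n(k_n^*))$. □
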